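# Beyond the Cairo–Grossi–Rizzi Tradeoff for Diameter Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a decade, the best approximations to the diameter of a sparse undirected graph have been those of Cairo, Grossi and Rizzi: an almost-$(2-1/2^{k-1})$-approximation in $\tilde O(mn^{1/k})$ time, for each integer $k\ge2$. Kirkpatrick, Roditty, Qi and Vassilevska Williams recently made this scheme deterministic. In sparse graphs, beating the $k$-th ratio has so far required the full running time of the $(k-1)$-st algorithm.

We show that this is unnecessary for every $k\ge3$. For example, we obtain an almost-$12/7$-approximation in expected $\tilde O(mn^{2/5})$ time and a deterministic almost-$33/19$-approximation in $\tilde O(mn^{21/43})$ time. When $m\ge n^{1+1/k}$, we beat the $k$-th ratio within the same $\tilde O(mn^{1/k})$ time bound.

The same tools give a deterministic, combinatorial $7/4$-approximation for weighted directed graphs in $\tilde O(m^{7/5})$ time. This improves on the whole tradeoff of Abboud, Dalirrooyfard, Li and Vassilevska Williams and answers a question of theirs.

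## 1 Introduction

The diameter $D$ of a graph with $n$ vertices and $m$ edges is the maximum distance between two of its vertices. One shortest path computation approximates it within a factor of 2, and $n$ such computations determine it. Under the Strong Exponential Time Hypothesis (SETH), any ratio below $3/2$ needs $m^{2-o(1)}$ time [RV13]. The ratio $3/2$ is achievable in $\tilde O(m^{3/2})$ time, or in $\tilde O(m\sqrt n)$ time with an additive error proportional to the largest edge weight $M$ [ACIM99, RV13, CLR+14]. Approximations with such an error are called *almost* approximations.

For undirected graphs, Cairo, Grossi and Rizzi [CGR16] extended this to a tradeoff, which we call CGR. The main theorem of Kirkpatrick, Roditty, Qi and Vassilevska Williams [KRQV26] achieves it deterministically. For every integer $k\ge2$, their algorithm takes $\tilde O(mn^{1/k})$ time and returns $\tilde D$ with

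$$\frac{K}{2K-1}D-\frac{K-1}{2K-1}M\le\tilde D\le D,\qquad K=2^{k-1}.\tag{1}$$

The ratio is $2-1/K$, so a smaller $K$ is better. For unweighted graphs there are also an almost-$3/2$-approximation in $\tilde O(n^2)$ time [BRS+18] and an almost-$5/3$-approximation in $\tilde O(nm^{3/5})$ time [KRQV26]. Neither improves on CGR when $m=O(n)$.

Under SETH, the ratio $2-1/k-\varepsilon$ needs $m^{1+1/(k-1)-o(1)}$ time [DLV21]. Thus the ratios between $5/3$ and $7/4$ have a lower bound of $m^{4/3-o(1)}$. To our knowledge, none of them was achievable in sparse graphs any faster than the ratio $3/2$. The situation is the same between any two consecutive CGR ratios.

> *Question 1: Can the CGR tradeoff be improved in sparse graphs?*

For directed graphs, Abboud, Dalirrooyfard, Li and Vassilevska Williams [ADLV23] gave the first ratios below 2 in $O(m^{3/2-\varepsilon})$ time. Their algorithms are randomized and use fast matrix multiplication. They left the following problem open.

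> *Question 2: Can a combinatorial algorithm achieve a ratio below 2 in directed graphs in $O(m^{3/2-\varepsilon})$ time?*

### 1.1 Our results

We answer both questions affirmatively. Throughout, edge weights are integers in $[0,M]$, the parameters $i,j,k$ are constants, and $\tilde O$ hides factors polylogarithmic in $nM$.

### 1.2 A Better Tradeoff for Undirected Graphs

Our main theorem adds a second parameter to the CGR scheme.

**Theorem 1.1.** *Let $k\ge3$ and $1\le i\le k-2$ be integers, and let $K=2^{k-1}-1+2^{-i}$. Given an undirected graph, a Las Vegas algorithm computes an estimate $\tilde D\le D$ with either of the following guarantees.*

*(a) $\tilde D\ge\frac{K}{2K-1}D-\frac{K-1}{2K-1}M$, in expected time $\tilde O\big(mn^{1/(k-1+\frac1{i+1})}\big)$.*

*(b) $\tilde D\ge\frac{K}{2K-1}(D-M)$, in expected time $\tilde O(mn^{1/k}+n^{1+2/k})$.*

Substituting $i=0$ in (a) gives exactly (1) and its running time. The values $i\ge1$ give $k-2$ new points between the $k$-th and $(k-1)$-st CGR algorithms. Each is more accurate than the former and polynomially faster than the latter. Part (b) improves the ratio in (1) at no cost in time whenever $m\ge n^{1+1/k}$.

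We also beat the tradeoff deterministically, by a smaller margin.

**Theorem 1.2.** *Let $k\ge3$ be an integer and $K=2^{k-1}-\frac1{2k-1}$. Given an undirected graph, an estimate with $\frac{K}{2K-1}(D-2M)\le\tilde D\le D$ can be computed deterministically in time*

$$\tilde O\Big(\min\big\{mn^{1/(k-1+\frac1{7k})},\ mn^{1/k}+n^{1+2.76/k}\big\}\Big).$$

The table lists the first cases for $m=O(n)$, omitting logarithmic factors.

| Almost-ratio | Previous time | New time | Source |
|---|---|---|---|
| $12/7\approx1.714$ | $n^{3/2}$ | $n^{7/5}$ | Theorem 1.1, $k=3$, $i=1$ |
| $33/19\approx1.737$, deterministic | $n^{3/2}$ | $n^{64/43}$ | Theorem 1.2, $k=3$ |
| $54/29\approx1.862$ | $n^{4/3}$ | $n^{13/10}$ | Theorem 1.1, $k=4$, $i=2$ |
| $28/15\approx1.867$ | $n^{4/3}$ | $n^{9/7}$ | Theorem 1.1, $k=4$, $i=1$ |

These results do not close the gap to the SETH lower bounds. The gain shrinks as $k$ grows, and for $m=O(n)$ we do not improve the ratio at running time exactly $\tilde O(n^{1+1/k})$.

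### 1.3 A Better Tradeoff for Directed Graphs

**Theorem 1.3.** *For every integer $j\ge2$, a deterministic combinatorial algorithm computes a $(2-\frac1{2j})$-approximation to the diameter of a weighted directed graph, with no additive error, in $\tilde O(m^{1+j/(3j-1)})$ time.*

This gives the ratio $7/4$ in $\tilde O(m^{7/5})$ time and $11/6$ in $\tilde O(m^{11/8})$ time, and the exponent tends to $4/3$. In comparison, [ADLV23] achieves $7/4+\varepsilon$ with exponent $1+\frac{\omega+1}{\omega+5}$, where $\omega$ is the matrix multiplication exponent. All of its larger ratios have exponent above $1+\frac2{7-\omega}\ge\frac75$. So the case $j=2$ improves on that entire tradeoff, even if $\omega=2$.

**Related work.** We start from the CGR hierarchy, built deterministically as in [KRQV26]. Li [Li21] bounded the diameter by the distances between two small dominating sets, guessing the paths nondeterministically. Abboud et al. [ADLV23] made such a check algorithmic by intersecting balls, using sparse matrix multiplication.

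We add two ideas to this approach. First, we arrange that every vertex lies in few balls, so that the intersections can be listed directly. Second, we shift the center of each ball towards a suitable representative, which lets us use a larger radius.

Growing many balls together while greedily selecting popular vertices also appears in Yan's derandomization of shortest path algorithms [Yan25]. The union bound in our choice of representatives resembles element sampling for set cover [DIMV14]. Theorem 1.2 uses Thorup–Zwick bunches [TZ05] and the light/heavy column split of [YZ05].

## 2 Preliminaries

We assume that $G=(V,E)$ is connected, or strongly connected if it is directed. In undirected graphs we contract the edges of weight zero. Write $w(x,y)$ for the weight of an edge and set $w(x,x)=0$. Size parameters are rounded up where necessary.

Let $B(v,r)=\{x:d(v,x)\le r\}$. A set $A$ is an *$r$-cover* if $d(v,A)\le r$ for all $v$. The *$r$-load* of a set $U$ is $\max_x|\{u\in U:x\in B(u,r)\}|$. The *volume* of a set is $\mathrm{vol}(X)=\sum_{x\in X}(1+\deg x)$, using out-degrees in directed graphs. Thus $\mathrm{vol}(V)=O(m)$.

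**Tests.** A *$(\Delta,\Lambda)$-test* answers FAR or NEAR. It may answer FAR only if $D>\Delta$, and NEAR only if $D\le\Lambda$.

**Claim 2.1.** *Let $a\ge1$ and $c\ge0$. Given a $(\Delta,a\Delta+c)$-test for each integer $\Delta\ge0$, we can find $\tilde D$ with $(D-c)/a\le\tilde D\le D$ using $O(\log nM)$ tests.*

*Proof.* Maintain integers $L<H$ with $L<D\le aH+c$, starting from $L=-1$ and $H=nM$. Bisect until $H=L+1$ and return $H$. Since $D$ is an integer, $H\le D$. ∎

To *probe* a vertex $z$, we run Dijkstra's algorithm from and to $z$, and halt with FAR if some distance exceeds $\Delta$. If the probe does not halt, then for all $s,t$,

$$d(s,t)\le\Delta+\min\{d(s,z),d(z,t)\}.\tag{2}$$

We use three known deterministic tools.

**Lemma 2.2** ([RTZ05]). *Given positive edge weights, $U\subseteq V$ and $q\le|U|$, the $q$ members of $U$ closest to each vertex, with their distances, can be found in total time $\tilde O(mq)$.*

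**Lemma 2.3** (Greedy hitting set). *Given $n$ subsets of size $q$ of a universe of size $N$, a set of $\tilde O(N/q)$ elements meeting all of them can be found in $\tilde O(nq+N)$ time.*

**Lemma 2.4** ([KRQV26, Theorem 1.2], derandomizing [TZ01]). *For $1\le a\le n$, one can find in $\tilde O(ma)$ time a set $S$ of size $\tilde O(n/a)$ with the following property. Each set $\{c:d(x,c)<d(x,S)\}$, for $x\in V$, has size $O(a)$, and each vertex $c$ belongs to this set for only $O(a)$ vertices $x$.*

The next lemma is the argument of [CGR16, KRQV26], stopped one level early.

**Lemma 2.5.** *Let $G$ be undirected, $q\ge1$ and $\gamma\ge0$. Put $\lambda=\Delta+M-\gamma$ and $\rho_j=(2^j-1)\gamma$, and suppose $\rho_{k-2}\le\lambda$. In deterministic $\tilde O(mq)$ time we can either complete a $(\Delta,\Delta+\lambda)$-test, or find a $\rho_j$-cover $A_j$ of size $\tilde O(n/q^j)$ for every $0\le j\le k-2$.*

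*Proof.* Let $A_0=V$. Given $A_j$ with $j<k-2$, use Lemma 2.2 to check whether every ball $B(v,\rho_{j+1})$ contains $q$ members of $A_j$. If so, Lemma 2.3 gives $A_{j+1}$.

Otherwise, some $Q=A_j\cap B(v,\rho_{j+1})$ has fewer than $q$ members. Probe $v$ and all of $Q$, and answer NEAR if no probe halts.

To justify this answer, fix a vertex $s$. Let $c$ be the last vertex on a shortest path from $v$ to $s$ with $d(v,c)\le\rho_j+\gamma$. Either $c=s$, or

$$d(c,s)<\Delta-(\rho_j+\gamma-M)=\lambda-\rho_j.$$

The member $z$ of $A_j$ closest to $c$ has $d(v,z)\le2\rho_j+\gamma=\rho_{j+1}$, so it was probed. In both cases $d(s,z)\le\lambda$, and (2) applies. ∎

Our two new tools are proved in Section 4. The first reduces the load of a set by discarding vertices that are close to a few centers.

**Lemma 2.6** (Peeling). *Let $G$ be directed or undirected, $U\subseteq V$, $r\ge0$ and $h\ge1$. In deterministic $\tilde O(mh)$ time we can find a set of centers $Z\subseteq V$ and a set of survivors $U^\circ\subseteq U$ such that:*

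1. *$|Z|\le|U|/h$;*
2. *$d(u,Z)\le r$ for every $u\in U\setminus U^\circ$;*
3. *$U^\circ$ has $r$-load at most $h$.*

*The algorithm also lists $B(u,r)$, with distances, for every $u\in U^\circ$.*

The second does the same for groups of vertices, at a cost independent of the group sizes.

**Lemma 2.7** (Representatives). *Let $r\ge0$ and $q,g\ge1$. Let $\{C_p\}$ be at most $qg$ disjoint nonempty groups of vertices. A Las Vegas algorithm with expected time $\tilde O(mg)$ finds a set $Z$ of size $\tilde O(q)$ and assigns each group one of three types:*

- *covered, meaning that $d(s,Z)\le r$ for all $s\in C_p$;*
- *represented, by a vertex $s_p\in C_p$;*
- *leftover.*

*There are $\tilde O(q)$ leftover groups, and the set of representatives has $r$-load $\tilde O(g)$.*

## 3 The New Undirected Tradeoff

We first describe the ratio $12/7$, ignoring the rounding caused by edges. Scale so that $\Delta=7$. We must find a distance above 7 or certify that $D\le12$. By (2), we may ignore every vertex within distance 5 of a probed vertex.

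Lemma 2.5 gives a 2-cover $A$, and we group the vertices by their nearest member of $A$. If a vertex lies in many of the balls $B(p,3)$, $p\in A$, then probing it disposes of all the corresponding groups. So we can make the load at radius 3 small. However, two balls of radius 3 do not span a path of length 7.

To obtain the missing unit, we choose a representative $s_p$ in each remaining group so that the balls $B(s_p,5)$ have small load. We then walk one unit from $p$ towards $s_p$, reaching a vertex $u$. The ball $B(u,4)$ lies inside $B(s_p,5)$, so these balls have small load too.

Intersecting balls of radii 4 and 3 now checks cheaply whether $d(u,y)\le7$, for all such $u$ and all remaining $y\in A$. If so, then $s$ in the group of $p$ and $t$ in the group of $y$ satisfy $d(s,t)\le2+1+7+2=12$. In general, we treat the side of $t$ with $i$ rounds of peeling.

*Proof of Theorem 1.1.* Set $\mu=0$ for part (a) and $\mu=M$ for part (b). Given $\Delta$, define

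$$\gamma=\frac{\Delta+M-\mu}{K},\qquad\lambda=\Delta+M-\gamma,\qquad\rho=(2^{k-2}-1)\gamma,\qquad\sigma=2^{-i}\gamma.$$

We give a $(\Delta,\Delta+\lambda)$-test. Since $\Delta+\lambda=(2-\frac1K)\Delta+M-\frac{M-\mu}K$, Claim 2.1 then yields the stated guarantees. The choice of $K$ gives

$$\lambda=(K-1)\gamma+\mu=2\rho+\sigma+\mu.\tag{3}$$

If $\Delta\le M$, then $\gamma\le M$ and $\lambda\ge\Delta$, so a single probe completes the test. Assume from now on that $\Delta>M$. Define radii by

$$\tau_0=(2^{k-1-i}-1)\gamma,\qquad\beta_\ell=\tau_\ell+\gamma-\sigma,\qquad\tau_{\ell+1}=\tau_\ell+\beta_\ell,$$

$$\alpha_\ell=\Delta+\mu-\beta_\ell,\qquad b_\ell=\lambda-\alpha_\ell=\tau_\ell-\sigma+M-\mu.$$

**Proposition 3.1.** *We have $\tau_i\le\lambda$. For $0\le\ell<i$, we have $\alpha_\ell\ge0$ and $0\le b_\ell\le\rho+M$.*

*Proof.* The recurrence gives $\beta_{\ell+1}=2\beta_\ell$, and $\beta_0=2^{-i}(2^{k-1}-1)\gamma$. Hence $\beta_i=(2^{k-1}-1)\gamma=2\rho+\gamma$, and $\tau_i=2\rho+\sigma\le\lambda$ by (3).

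For $\ell<i$ we have $\beta_\ell\le\beta_i/2\le K\gamma/2\le(\Delta+M)/2<\Delta$, so $\alpha_\ell\ge0$. Also $\tau_\ell-\sigma=\beta_\ell-\gamma\le\rho$. Finally, $i\le k-2$ gives $\tau_\ell\ge\tau_0\ge\gamma\ge\sigma$. The last two facts bound $b_\ell$. ∎

The algorithm uses parameters $q,g,h\ge1$, chosen below, that satisfy

$$q^{k-1}g=n,\qquad q^{i-1}g=h^i.\tag{4}$$

Call an ordered pair $(x,x')$ a *link* if $x=x'$, or if $\mu=0$ and $xx'$ is an edge.

**Algorithm 1: the $(\Delta,\Delta+\lambda)$-test.**

1. Apply Lemma 2.5. Unless it completes the test, obtain $A_0,\dots,A_{k-2}$.
2. Partition $V$ into groups $C_p$, $p\in A_{k-2}$, by assigning each vertex to a nearest $p$. Apply Lemma 2.7 with radius $\lambda$ and parameters $\tilde O(q)$ and $g$. Probe all of $Z$, and probe $p$ for each leftover group $C_p$. Let $P$ be the set of $p$ whose group is represented.
3. Let $T_0=A_{k-1-i}$. For $\ell=0,\dots,i-1$, peel $T_\ell$ with radius $\beta_\ell$ and load $h$. Call the survivors $T_\ell^\circ$ and the centers $T_{\ell+1}$. Probe all of $T_i$.
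4. For each $\ell<i$ and $p\in P$, let $u_{p,\ell}$ be the first vertex on a shortest path from $p$ to $s_p$ that is within distance $b_\ell$ of $s_p$. Compute $B(u_{p,\ell},\alpha_\ell)$.
5. For each $\ell<i$, mark the pair $(p,y)\in P\times T_\ell^\circ$ at level $\ell$ if some link $(x,x')$ has $x\in B(u_{p,\ell},\alpha_\ell)$, $x'\in B(y,\beta_\ell)$ and
$$d(u_{p,\ell},x)+w(x,x')+d(x',y)\le\Delta.$$
6. Answer NEAR if all pairs at all levels are marked. Otherwise answer FAR.

**Correctness.** We first show that step 5 misses no short path.

**Claim 3.2.** *A pair $(p,y)$ is marked at level $\ell$ if and only if $d(u_{p,\ell},y)\le\Delta$.*

*Proof.* Write $u=u_{p,\ell}$. A mark exhibits a walk of length at most $\Delta$.

Conversely, suppose $d(u,y)\le\Delta$. Let $x'$ be the last vertex on a shortest path from $y$ to $u$ with $d(y,x')\le\beta_\ell$. If $x'=u$, the link $(u,u)$ marks the pair. Otherwise the next vertex $x$ has $d(u,x)<\Delta-\beta_\ell$. If $\mu=0$, the link $(x,x')$ marks the pair. If $\mu=M$, then $d(u,x')<\Delta-\beta_\ell+M=\alpha_\ell$, and the link $(x',x')$ marks it. ∎

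So every FAR answer is correct. Suppose that step 6 answers NEAR, and fix $s,t\in V$. By (2), we may assume that neither is within distance $\lambda$ of a probed vertex.

Let $s\in C_p$. This group is not covered. It is not leftover either, because $d(s,p)\le\rho\le\lambda$. Hence $p\in P$.

Since $T_0$ is a $\tau_0$-cover, $d(t,T_0)\le\tau_0$. If a vertex of $T_\ell$ within distance $\tau_\ell$ of $t$ does not survive, then $d(t,T_{\ell+1})\le\tau_\ell+\beta_\ell=\tau_{\ell+1}$. This cannot continue up to level $i$, because $T_i$ was probed and $\tau_i\le\lambda$. So there are $\ell<i$ and $y\in T_\ell^\circ$ with $d(t,y)\le\tau_\ell$.

Let $u=u_{p,\ell}$. We claim that $d(p,u)\le\rho-b_\ell+M$. If $u=p$, this follows from Proposition 3.1. Otherwise the predecessor of $u$ is farther than $b_\ell$ from $s_p$, so $d(u,s_p)>b_\ell-M$. The claim then follows from $d(p,s_p)\le\rho$.

The pair $(p,y)$ is marked, so

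$$\begin{aligned}d(s,t)&\le d(s,p)+d(p,u)+d(u,y)+d(y,t)\\&\le\rho+(\rho-b_\ell+M)+\Delta+\tau_\ell\\&=\Delta+2\rho+\sigma+\mu=\Delta+\lambda.\end{aligned}$$

**Runtime.** By (4), $|A_{k-2}|=\tilde O(qg)$, as step 2 requires. Also $|T_0|=\tilde O(q^ig)$, so $|T_i|\le|T_0|/h^i=\tilde O(q)$. Steps 1–3 therefore make $\tilde O(q)$ probes and take expected time $\tilde O(m(q+g+h))$.

The balls $B(s_p,\lambda)$ have load $\tilde O(g)$, and hence total volume $\tilde O(mg)$. Each contains the path from $p$ to $s_p$, because $\rho\le\lambda$. Each also contains $B(u_{p,\ell},\alpha_\ell)$, because $b_\ell+\alpha_\ell=\lambda$. So truncated Dijkstra searches perform step 4 in $\tilde O(mg)$ time.

In step 5, each link $(x,x')$ has $\tilde O(g)$ choices of $p$ and at most $h$ choices of $y$. We list these, remove duplicate marks by sorting, and compare their number with $|P|\cdot|T_\ell^\circ|$. This takes $\tilde O(mgh)$ time if $\mu=0$ and $\tilde O(ngh)$ time if $\mu=M$.

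For part (a), choose

$$q=n^{1/(k-1+\frac1{i+1})},\qquad g=q^{1/(i+1)},\qquad h=q^{i/(i+1)}.$$

Then (4) holds and $gh=q$, so the total is $\tilde O(mq)$. For part (b), choose $q=g=h=n^{1/k}$. Again (4) holds, and the total is $\tilde O(mn^{1/k}+n^{1+2/k})$. ∎

## 4 Balls of Small Load

The natural way to peel is to compute all the balls and repeatedly select a vertex that lies in more than $h$ of them. This may spend too much time on large balls that are later discarded. We avoid that by growing all the balls at the same rate, measured in volume.

*Proof of Lemma 2.6.*

**Algorithm.** Initially $Z=\emptyset$ and all of $U$ is alive. Run phases $e=0,1,\dots,\lceil\log_2\mathrm{vol}(V)\rceil$, each with two steps.

1. Run a fresh Dijkstra search from each live $u$. Stop when $B(u,r)$ is exhausted, or as soon as the settled vertices have volume at least $2^e$. In the latter case, do not scan the edges of the last settled vertex. Let $F_e(u)\subseteq B(u,r)$ be the settled set.
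2. While some vertex $z$ lies in $F_e(u)$ for more than $h$ live vertices $u$, add $z$ to $Z$ and discard all those $u$.

Let $U^\circ$ be the set of vertices alive at the end.

**Correctness.** Each center discards more than $h$ vertices $u$, all with $d(u,z)\le r$. This proves properties 1 and 2. In the last phase $F_e(u)=B(u,r)$, which proves property 3 and provides the balls.

**Runtime.** Let $c_e(u)=\min\{2^e,\mathrm{vol}(B(u,r))\}$. The search from $u$ in phase $e$ takes $\tilde O(c_e(u))$ time, and

$$|F_e(u)|\le c_e(u)\le\mathrm{vol}(F_e(u)).$$

With inverse lists and counters, step 2 takes time linear in $\sum_u|F_e(u)|$. At the end of the phase, each vertex lies in at most $h$ live sets, so

$$\sum_{u\text{ alive}}c_{e+1}(u)\le2\sum_{u\text{ alive}}\mathrm{vol}(F_e(u))\le2h\,\mathrm{vol}(V).$$

Phase 0 takes $\tilde O(n)$ time, and by this inequality every later phase takes $\tilde O(mh)$ time. ∎

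To choose representatives, we peel one random member of each group. We show that a few centers cannot discard most of the sample without also being close to a large part of many groups.

*Proof of Lemma 2.7.*

**Algorithm.** Initially $Z=\emptyset$ and every group is *open*. For each open group, maintain $R_p=\{s\in C_p:d(s,Z)>r\}$. While the number $N$ of open groups exceeds $8(q+1)\ln(n+1)$, perform the following round.

1. Independently draw a uniform $s_p\in R_p$ for each open group.
2. Peel the sample with radius $r$ and load $g$. This gives a set $Y$ of at most $N/g\le q$ centers. Add $Y$ to $Z$.
3. Close each group whose sample survives, and declare it represented by that sample.
4. Update the other sets $R_p$ with one Dijkstra search to $Y$. Close each group with $R_p=\emptyset$, and declare it covered.

A group *advances* if it is closed or if $|R_p|$ falls by at least half. If fewer than $N/4$ groups advance, undo the round. The groups that are open at the end are leftover.

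**Correctness.** The potential $\Phi=\sum_{p\text{ open}}(1+\log_2|R_p|)$ lies between $N$ and $N(1+\log_2n)$. A retained round lowers it by at least $N/4$, so there are $O(\log^2n)$ retained rounds. Each adds at most $q$ vertices to $Z$, and at most $g$ to the load of the representatives. The stated bounds therefore always hold.

**Runtime.** A round takes $\tilde O(mg)$ time, so it suffices to show that it is retained with probability at least $1/2$.

Fix the state before the round and any set $Y'$ of at most $q$ vertices. Let $I_p(Y')$ indicate that at least one of the following holds:

- at least half of $R_p$ is within distance $r$ of $Y'$;
- $d(s_p,Y')>r$.

These indicators are independent, and each equals 1 with probability at least $1/2$. By Hoeffding's inequality, their sum is below $N/4$ with probability at most $e^{-N/8}\le(n+1)^{-q-1}$. There are at most $(n+1)^q$ choices of $Y'$. So with probability at least $1/2$, the sum is at least $N/4$ for every $Y'$, including the set $Y$ that the round produces.

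If $I_p(Y)=1$, the group advances. In the first case it is closed or $R_p$ halves. In the second case $s_p$ survives, by property 2 of Lemma 2.6. ∎

## 5 Deterministic Diameter Approximations

### 5.1 Undirected Graphs

Section 3 uses randomness only to choose representatives. Without them, the balls at the two ends of a path leave a short gap in its middle. We cross this gap with a distance oracle, whose stretch then applies only to the gap.

*Proof of Theorem 1.2.* Given $\Delta$, define

$$\gamma=\frac\Delta K,\quad\lambda=\Delta+M-\gamma,\quad\rho=(2^{k-2}-1)\gamma,\quad\nu=\lambda-\rho,\quad\eta=\frac\gamma{2k-1}.$$

Then $\lambda\ge(K-1)\gamma\ge\rho$, and

$$\Delta-2\nu+2M=2^{k-1}\gamma-\Delta=\eta.\tag{5}$$

We give a $(\Delta,\Lambda)$-test for $\Lambda=2\lambda+\gamma=(2-\frac1K)\Delta+2M$. Note that $\Lambda\ge\Delta+\lambda$. The parameters $q,g,a,b\ge1$ will satisfy

$$q^{k-1}g=n,\qquad g\le q,\qquad a\le b\le q,\qquad ab^{k-1}\ge n.\tag{6}$$

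**Algorithm.** Apply Lemma 2.5, and stop if it completes the test. Otherwise $|A_{k-2}|=\tilde O(qg)$. Peel $A_{k-2}$ with radius $\nu$ and load $g$, probe the $\tilde O(q)$ centers, and let $P$ be the set of survivors.

Next build a Thorup–Zwick hierarchy. Let $S_0=V$, and let $S_1$ be the set from Lemma 2.4 with parameter $a$. For $1\le j\le k-2$, let $S_{j+1}$ be a greedy hitting set for the $b$ members of $S_j$ nearest to each vertex. If $|S_j|\le b$, take $S_{j+1}=S_j$ instead. Let $S_k=\emptyset$ and $d(x,\emptyset)=\infty$. The *bunch* of $x$ is

$$H(x)=\bigcup_{j=0}^{k-1}\{c\in S_j:d(x,c)<d(x,S_{j+1})\}.$$

Define 0/1 matrices $X$ and $Y$ indexed by $P\times V$. Set $X[p,c]=1$ if some $x\in B(p,\nu)$ has $c\in H(x)$ and $d(x,c)\le(k-1)\eta$. Define $Y$ in the same way with the bound $k\eta$. Answer NEAR if every entry of $XY^{\mathsf T}+YX^{\mathsf T}$ is positive, and FAR otherwise.

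**Correctness.** Suppose that $p,p'\in P$ and $d(p,p')\le\Delta$. On a shortest path from $p$ to $p'$, let $x$ be the last vertex in $B(p,\nu)$. If $x\in B(p',\nu)$, put $x'=x$. Otherwise let $x'$ be the first vertex of the path in $B(p',\nu)$. In that case $x'$ comes after $x$, and both $d(p,x)$ and $d(x',p')$ exceed $\nu-M$. Either way, (5) gives $d(x,x')\le\eta$.

Let $j\le k-1$ be the largest index with $\min\{d(x,S_j),d(x',S_j)\}\le j\eta$. The index 0 qualifies. By symmetry, assume that $c\in S_j$ has $d(x,c)\le j\eta$. Then $d(x',c)\le(j+1)\eta$. Both $x$ and $x'$ are farther than $(j+1)\eta$ from $S_{j+1}$, so $c\in H(x)\cap H(x')$. Thus $X[p,c]=Y[p',c]=1$, and the $(p,p')$ entry is positive. This shows that a FAR answer is correct.

Now suppose the answer is NEAR. Given $s$ and $t$, take $p,p'\in A_{k-2}$ within distance $\rho$ of $s$ and $t$ respectively. If $p$ or $p'$ was discarded, then $s$ or $t$ is within $\rho+\nu=\lambda$ of a probed vertex, and (2) applies. Otherwise the positive $(p,p')$ entry gives

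$$d(s,t)\le2\rho+2\nu+(2k-1)\eta=2\lambda+\gamma=\Lambda.$$

**Runtime.** By (6), $|S_{k-1}|=\tilde O(b)$, so every bunch has size $\tilde O(b)$. Lemmas 2.2–2.6 construct $P$, its balls and all bunches in $\tilde O(mq)$ time. Since $P$ has $\nu$-load at most $g$, listing the nonzero entries of $X$ and $Y$ takes $\tilde O(ngb)$ time.

For the product we use only $\omega<2.38$ [CW90]. Recall that $|P|=\tilde O(qg)$. By splitting into square blocks, the contribution of any $N\ge qg$ columns can be computed in $\tilde O(N(qg)^{1.38})$ time.

For the second bound of the theorem, take $q=g=a=b=n^{1/k}$ and treat all $n$ columns in this way. The total is $\tilde O(mn^{1/k}+n^{1+2.76/k})$.

For the first bound, let $\varepsilon=\frac1{7k}\le\frac1{21}$ and take

$$q=n^{1/(k-1+\varepsilon)},\qquad g=q^\varepsilon,\qquad a=q^{1/2-\varepsilon},\qquad b=q^{1-\varepsilon}.$$

Then $ab^{k-1}=q^{k-1+5/14}\ge n$, so (6) holds, and $ngb=nq$. We split the columns into two classes.

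- A vertex $c\notin S_1$ lies in $O(a)$ bunches by Lemma 2.4. Its column therefore has $O(ag)=O(\sqrt q)$ ones. Multiplying all such columns directly takes $O(nq)$ time.
- There are $\tilde O(n/a)$ columns in $S_1$, and $n/a\ge qg$. They take $\tilde O(\frac na(qg)^{1.38})=\tilde O(nq^{0.88+2.38\varepsilon})=\tilde O(nq)$ time.

Reading the product takes $O(|P|^2)=\tilde O(nq)$ time. The total is $\tilde O(mq)$. ∎

### 5.2 Directed Graphs

In directed graphs we have only the first level of the cover hierarchy, which we obtain as in [ADLV23]. The peeling lemma still applies. We peel once with a long radius on the side of the target, and repeatedly with a short radius on the side of the source.

*Proof of Theorem 1.3.* Given $\Delta$, define

$$r=\frac\Delta{2j},\qquad\lambda=\Delta-r,\qquad h=m^{1/(3j-1)},\qquad g=h^{j-1},\qquad q=h^j.$$

Then $gh=q$ and $m/q=qg$. By Claim 2.1, it suffices to give a $(\Delta,\Delta+\lambda)$-test that runs in $\tilde O(mq)$ time.

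**Claim 5.1.** *In $\tilde O(mq)$ time we can either complete the test, or find sets $A,A'$ of size $\tilde O(qg)$ with $d(v,A)\le r$ and $d(A',v)\le r$ for all $v$.*

*Proof.* Explore each $B(v,r)$ up to volume $q$, as in the proof of Lemma 2.6.

Suppose some $B(v,r)$ has volume below $q$. Probe its vertices and their out-neighbors, and answer NEAR if no probe halts. Any $t$ in the ball was itself probed. For any other $t$, the first vertex $z$ outside the ball on a shortest path from $v$ to $t$ was probed, and $d(z,t)<\Delta-r$. So (2) justifies the answer.

Otherwise, give each vertex $x$ its own $1+\deg x$ tokens. We have found $q$ tokens in every ball, out of $O(m)$ in total. Apply Lemma 2.3, and let $A$ consist of the owners of the chosen tokens. The same procedure on the reversed graph completes the test or gives $A'$. ∎

**Algorithm 2: the directed test.**

1. Apply Claim 5.1.
2. Peel $A'$ in the reversed graph with radius $\Delta-2r$ and load $g$. Probe the centers, and let $P$ be the set of survivors.
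3. Let $T_0=A$. For $\ell=0,\dots,j-2$, peel $T_\ell$ in $G$ with radius $2r$ and load $h$, obtaining survivors $T_\ell^\circ$ and centers $T_{\ell+1}$. Probe all of $T_{j-1}$, and let $T=\bigcup_\ell T_\ell^\circ$.
4. Mark $(y,p)\in T\times P$ if there are $x,x'$, with $x=x'$ or $(x,x')\in E$, such that
$$d(y,x)\le2r,\qquad d(x',p)\le\Delta-2r,\qquad d(y,x)+w(x,x')+d(x',p)\le\Delta.$$
5. Answer NEAR if all pairs are marked, and FAR otherwise.

**Correctness.** Suppose $d(y,p)\le\Delta$. Let $x$ be the last vertex on a shortest path from $y$ to $p$ with $d(y,x)\le2r$. Take $x'=x$ if $x=p$, and let $x'$ be the next vertex otherwise. This choice marks $(y,p)$, so a FAR answer is correct.

Suppose the answer is NEAR, and fix $s,t$. Take $p\in A'$ with $d(p,t)\le r$. If $p\notin P$, some probed $z$ has $d(z,t)\le(\Delta-2r)+r=\lambda$, and (2) applies. So assume $p\in P$.

Start from a member of $T_0$ within distance $r$ from $s$, and move to a center whenever the current vertex is discarded. At level $\ell$, the distance from $s$ is at most $(2\ell+1)r$. If we reach $T_{j-1}$, this distance is at most $(2j-1)r=\lambda$, and (2) applies again. Otherwise we stop at some $y\in T$ with $d(s,y)\le(2j-3)r$. Since $(y,p)$ is marked,

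$$d(s,t)\le(2j-3)r+\Delta+r\le\Delta+\lambda.$$

**Runtime.** Step 2 probes at most $|A'|/g=\tilde O(q)$ vertices, and step 3 probes at most $|A|/h^{j-1}=\tilde O(q)$. Peeling takes $\tilde O(m(g+h))$ time and supplies all the distances used in step 4. Each of the $O(m)$ pairs $(x,x')$ has at most $(j-1)h$ choices of $y$ and at most $g$ choices of $p$. Listing and counting the marked pairs therefore takes $\tilde O(mgh)$ time. The total is $\tilde O(mq)=\tilde O(m^{1+j/(3j-1)})$. ∎

## References

- [ACIM99] D. Aingworth, C. Chekuri, P. Indyk, R. Motwani. Fast estimation of diameter and shortest paths (without matrix multiplication). *SIAM J. Comput.*, 1999.
- [ADLV23] A. Abboud, M. Dalirrooyfard, R. Li, V. Vassilevska Williams. On diameter approximation in directed graphs. ESA 2023. arXiv:2307.07583.
- [BRS+18] A. Backurs, L. Roditty, G. Segal, V. Vassilevska Williams, N. Wein. Towards tight approximation bounds for graph diameter and eccentricities. STOC 2018.
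- [CGR16] M. Cairo, R. Grossi, R. Rizzi. New bounds for approximating extremal distances in undirected graphs. SODA 2016.
- [CLR+14] S. Chechik, D. Larkin, L. Roditty, G. Schoenebeck, R. Tarjan, V. Vassilevska Williams. Better approximation algorithms for the graph diameter. SODA 2014.
- [CW90] D. Coppersmith, S. Winograd. Matrix multiplication via arithmetic progressions. *J. Symbolic Comput.*, 1990.
- [DIMV14] E. Demaine, P. Indyk, S. Mahabadi, A. Vakilian. On streaming and communication complexity of the set cover problem. DISC 2014.
- [DLV21] M. Dalirrooyfard, R. Li, V. Vassilevska Williams. Hardness of approximate diameter: now for undirected graphs. FOCS 2021.
- [KRQV26] Y. Kirkpatrick, L. Roditty, R. Qi, V. Vassilevska Williams. New diameter approximations via distance oracle techniques. arXiv:2604.27142, 2026.
- [Li21] R. Li. Settling SETH vs. approximate sparse directed unweighted diameter (up to (NU)NSETH). STOC 2021.
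- [RTZ05] L. Roditty, M. Thorup, U. Zwick. Deterministic constructions of approximate distance oracles and spanners. ICALP 2005.
- [RV13] L. Roditty, V. Vassilevska Williams. Fast approximation algorithms for the diameter and radius of sparse graphs. STOC 2013.
- [TZ01] M. Thorup, U. Zwick. Compact routing schemes. SPAA 2001.
- [TZ05] M. Thorup, U. Zwick. Approximate distance oracles. *J. ACM*, 2005.
- [Yan25] S. Yan. Lossless derandomization for undirected single-source shortest paths and approximate distance oracles. Preprint, 2025.
- [YZ05] R. Yuster, U. Zwick. Fast sparse matrix multiplication. *ACM Trans. Algorithms*, 2005.
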